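# Continuous Monitoring of Arbitrary Statistics over Distributed Sliding Windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Algorithms for monitoring distributed data streams have mostly been designed one statistic at a time. We show that for every statistic, over a time-based sliding window or over the whole stream, the deterministic communication cost is governed by two quantities. One is the cost $C$ of computing the statistic once. The other is the number $\lambda$ of times it can change within a window. Both give lower bounds, and we prove that $O(k\lambda(C+k\log k)^2)$ bits per window always suffice for $k$ sites. For approximate statistics the error grows by a constant factor. No monotonicity, linearity or smoothness is assumed. For two sites the bound is optimal up to a factor polylogarithmic in $C$. If $C$ is the cost of a randomized protocol, the statement fails by an exponential margin. We show that correlation between the streams is the only reason: for every input distribution, a polynomial bound holds once the total correlation is included as a parameter.

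## 1. Introduction

We begin with a puzzle. Ana and Ben each watch one gateway of a network. At every second, a supervisor must know whether their combined traffic of the last hour satisfies a certain condition. We are told only two things about this condition. Given the two logs, a conversation of $C$ bits decides it. Whatever the traffic is, the verdict changes at most $\lambda$ times in an hour.

Holding the conversation every second is wasteful. It would be enough to hold it when the verdict changes, but neither Ana nor Ben can see a change alone, and each may receive something potentially decisive every second. Can they manage with a number of bits that depends only on $C$ and $\lambda$? We show that $O(\lambda C^2)$ bits per hour always suffice, and that this is essentially the best possible.

**Motivation.** In continuous monitoring, $k$ remote sites each observe a stream, and a root must know some statistic of the data at all times (see [6] for a survey). The basic question is how much communication a given statistic requires. Two obstacles are evident: the statistic may be hard to compute even once, and it may change often. One would like to know whether there is a third, arising from the need to notice changes as they happen or from the expiry of old items. If there is not, then deciding which statistics can be monitored efficiently reduces to ordinary communication complexity.

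**Data stream models and $\varepsilon$-approximate monitoring.** There are $k\ge2$ sites. In each time unit, any number of items from a finite universe may arrive at each site. The *window* $x_i(t)$ of site $i$ is the multiset of items that arrived there in $[t-W+1,t]$. The case $W=\infty$ is the whole data stream. We assume that each window holds at most $n$ items, write $X$ for the set of such multisets, and let $x(t)=(x_1(t),\dots,x_k(t))$.

A *statistic* is any function $f$ from $X^k$ to a metric space $(Z,d)$. At every time $t$ the root must report a point within distance $\varepsilon\ge0$ of $f(x(t))$. For basic counting one can take $f=\ln(1+c)$, where $c$ is the total count. For frequent items or quantiles one can take the vector of relative frequencies or the empirical distribution function, under the maximum norm. Exact problems have $\varepsilon=0$.

All parties know the time. After the arrivals of a time unit, each site may send a message to the root. The root may then repeatedly send a message to a site of its choice, which may reply. Finally the root gives its answer. Messages are nonempty bit strings, and silence is free. Logarithms are to base 2. We use four quantities.

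- The *monitoring cost* $M_\varepsilon$ is the least worst-case number of bits that a deterministic algorithm needs within $W$ consecutive time units.
- The *one-shot cost* $C_\varepsilon$ is the least worst-case number of bits needed deterministically to answer at time 1 only. Up to a constant factor and an additive $O(k)$, this is the usual communication complexity in the coordinator model.
- The *randomized one-shot cost* $R_\varepsilon$ is the same, with public coins and failure probability $1/3$.
- The *flip number* $\lambda_\varepsilon$ is the largest $m$ for which there are streams and times $t_1<\dots<t_m<t_1+W$ with $d\bigl(f(x(t_j)),f(x(t_{j+1}))\bigr)>\varepsilon$ for all $j<m$. The term is borrowed from robust streaming [3].

**Previous works.** Cormode, Muthukrishnan and Yi [7] formalized the model. Chan, Lam, Lee and Ting [5] gave the first worst-case analysis for sliding windows, covering basic counting, frequent items and quantiles. Cormode and Yi [8] simplified and improved these results by treating arrivals and expiries separately within fixed blocks of time. We use the same blocks.

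For whole streams, optimal or nearly optimal bounds are known for counts, frequent items and quantiles [21, 13], and for frequency moments [19, 12, 18]. Several of these papers observe that monitoring turns out to cost little more than a single computation. Each establishes this by an argument specific to its statistic.

Less is known about general functions. Geometric monitoring [17] applies to any function of an average of vectors, but has no worst-case guarantee. Arackaparambil, Brody and Chakrabarti [2] proved strong lower bounds in the absence of monotonicity. Felber and Ostrovsky [9] bounded the cost by the variability of the tracked value. Their bounds cover counts and frequencies, and general integer-valued functions when there is one site. They left open whether variability captures the difficulty of general functions on distributed data. We answer a worst-case form of this question: the flip number is a maximum over all streams, whereas variability is measured on the given stream.

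**Our results.** For deterministic algorithms there is no third obstacle. For every statistic, every window size and every $\varepsilon\ge0$, we prove

$$
M_\varepsilon\ \ge\ \max\Bigl\{C_\varepsilon,\ \Bigl\lfloor\frac{\lambda_{4\varepsilon}-1}{6}\Bigr\rfloor\Bigr\}
\qquad\text{and}\qquad
M_{7\varepsilon}=O\bigl(k\,\lambda_\varepsilon\,(C_\varepsilon+k\log k)^2\bigr).
$$

The upper bound has no further dependence on $W$, $n$ or the universe. In particular, for exact problems, $M_0+k$ and $C_0+\lambda_0+k$ are polynomially related. For two sites, the product $\lambda C^2$ is optimal up to a factor $O(\log^3C)$.

Randomized protocols behave differently. We give a statistic with constant flip number and $R_0=O(\log p)$ whose monitoring needs $\Omega(p)$ messages, even with randomization. The two streams in this example are highly correlated, and we prove that they have to be. For any input distribution, the cost is polynomial in $k$, $\lambda_\varepsilon$, $R_\varepsilon$, $\log W$ and the total correlation $K$ of the streams. Table 1 summarizes the bounds.

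| One-shot protocol | Upper bound, for every statistic | Lower bound, for some statistic ($k=2$) |
|---|---|---|
| Deterministic, cost $C$ | $O(k\lambda(C+k\log k)^2)$ on every input (Theorem 1) | $\Omega(\lambda C^2/\log^3C)$ (Theorem 4) |
| Randomized, cost $R$ | $\mathrm{poly}(k,\lambda,R,K,\log W)$ on a known distribution (Theorem 2) | $\Omega(p)$, with $\lambda\le5$, $R=O(\log p)$, $K=O(p)$, $W=p$ (Theorem 5) |

*Table 1. Communication cost per window, in bits.*

These results concern communication only, and the local computation of our algorithms is not efficient. They do not improve the specialized bounds for the statistics listed above. We do not know whether the dependence on $k$ is optimal.

The idea of the main algorithm is as follows. The parties maintain a weighted list of *scenarios*, which are sequences of changes that could still occur. Longer scenarios have larger weight. A site speaks only when a short fact about its window would eliminate a noticeable part of the weight. The root lets the scenarios vote on the answer. If the vote were wrong while all sites were silent, we could prefix the true situation to many scenarios. The resulting longer scenarios would weigh more than the whole list, which is impossible.

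Announcing a rectangle in order to eliminate many others is an idea of Aho, Ullman and Yannakakis [1, 20]; see also [14] for problems with few witnesses. The vote resembles the halving algorithm of online learning [15]. For one-shot problems, an elimination argument under product distributions appears in [11], and the passage from independent to weakly correlated inputs appears in [4].

Section 2 gives the two algorithms, Section 3 the lower bounds, and Section 4 some applications and variants.

## 2. Monitoring an arbitrary statistic

We first record what we need about protocols and windows. Throughout this section $\lambda=\lambda_\varepsilon$.

**Certificates.** Fix a deterministic one-shot protocol of cost $C$. In a run of the protocol, let the string $r_i$ encode the conversation between the root and site $i$, including its silences. Encodings are padded to length at least $\log k$. We call $r=(r_1,\dots,r_k)$ a *certificate*, and the answer of the run its *label* $z(r)$. Every certificate satisfies
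$$\textstyle\sum_i|r_i|\le B,\qquad\text{where } B=O(C+k\log k).$$
A certificate is determined by its concatenation and the cut points, so there are at most $4^B$ certificates.

A window $x_i$ *accepts* a string $q$ at site $i$ if $q$ encodes a conversation in which site $i$ behaves as it would on input $x_i$. A site can check this alone.

**Fact 1.** *For each $x\in X^k$ there is exactly one certificate $r$ such that $x_i$ accepts $r_i$ for all $i$, namely that of the run on $x$.*

Indeed, if all sites accept $r$, then by induction on the moves the run on $x$ coincides with the run that produced $r$. We call $r$ the *true certificate* of $x$.

**States.** A *state* of a site is a pair $(o,a)$ of multisets, its old and new items, whose sum $o+a$ lies in $X$. This sum is the window of the state. Write $(o,a)\preceq(o',a')$ if $o'\subseteq o$ and $a\subseteq a'$. A *joint state* is a $k$-tuple of states, ordered coordinatewise. A *chain* is a $\preceq$-nondecreasing sequence. When $W=\infty$ we require $o=\emptyset$.

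**Lemma 1.** ***(i)*** *During any $W$ consecutive time units, the windows of a site are those of a chain of states.* ***(ii)*** *For any chain of $m\le W$ joint states, there are streams that have its windows at $m$ consecutive times.*

*Proof.* For (i), call an item old if it arrived before the period began. No other item expires during the period.

For (ii), consider a site with states $(o^j,a^j)$, $1\le j\le m$, and put $o^{m+1}=a^0=\emptyset$. Let $o^j-o^{j+1}$ arrive at time $j+1$, and let $a^j-a^{j-1}$ arrive at time $W+j$. The window at time $W+j$ is then $o^j+a^j$. Earlier windows are contained in $o^1$ and later ones in $o^m+a^m$, so all lie in $X$. If $W=\infty$, let $a^j-a^{j-1}$ arrive at time $j$. ∎

We divide time into *blocks* of $W$ units and restart the algorithms in each block. Any $W$ consecutive units meet at most two blocks. When $W=\infty$ there is a single block.

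### 2.1 The main algorithm

Take the certificates of an optimal deterministic one-shot protocol with error $\varepsilon$. If $\lambda=W$, we simply run this protocol at every time, for $\lambda C_\varepsilon$ bits per window. So assume $\lambda<W$.

A sequence of strings $q_1,\dots,q_p$ is *feasible at site $i$* if there is a chain of $p$ states whose windows accept $q_1,\dots,q_p$, respectively, at site $i$. This notion does not depend on the actual streams. Any subsequence of a feasible sequence is feasible.

A *scenario* is a sequence $I=(r^1,\dots,r^m)$ of $m\ge1$ certificates in which consecutive labels are more than $3\varepsilon$ apart. Its *weight* is $4^m$, and its *first label* is $z(r^1)$.

Each site $i$ has a *log* $h_i$, a sequence of strings known to all parties. A scenario is *live* if, for every $i$, the log $h_i$ followed by $r_i^1,\dots,r_i^m$ is feasible at site $i$. Let $\Phi$ be the total weight of the live scenarios. Extending a log can kill scenarios but cannot revive any.

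---

**Algorithm MON.** At the start of a block all logs are empty. At each time, repeat the following until no site has an objection.

- *Objection:* Site $i$ has an objection $q$ if its current window accepts $q$, and appending $q$ to $h_i$ would kill scenarios of total weight at least $\frac{|q|}{4B}\Phi$. Every site with an objection sends one bit to the root.
- *Update:* The root picks one such site $i$, obtains an objection $q$ from it, and sends $\langle i,q\rangle$ to all sites. Everyone appends $q$ to $h_i$.

---

**Lemma 2.** ***(i)*** *Every live scenario has length at most $\lambda$.* ***(ii)*** *At all times, $4\le\Phi\le2\cdot4^{(B+1)\lambda}$.*

*Proof.* For (i), suppose that a live scenario begins with $r^1,\dots,r^{\lambda+1}$. For each site $i$ choose a chain of states accepting $r_i^1,\dots,r_i^{\lambda+1}$. Together these form a chain of joint states. By Fact 1, the value of $f$ at the $j$-th joint state is within $\varepsilon$ of $z(r^j)$. Consecutive values are therefore more than $\varepsilon$ apart. Since $\lambda+1\le W$, Lemma 1(ii) gives streams that contradict the definition of $\lambda$.

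For (ii), part (i) gives $\Phi\le\sum_{m=1}^{\lambda}(4\cdot4^B)^m$, which implies the upper bound. For the lower bound, let $r$ be the current true certificate. The strings of $h_i$ were accepted, in order, by windows of site $i$ in this block, and its current window accepts $r_i$. By Lemma 1(i), the scenario $(r)$ is live. ∎

**Root's perspective.** Call a certificate $r$ *central* if the live scenarios whose first label is within $3\varepsilon$ of $z(r)$ have total weight more than $\Phi/2$. The root can decide this from the logs. When no objection remains, it reports the label of any central certificate.

**Lemma 3.** *Suppose that no site has an objection at time $t$.* ***(i)*** *The true certificate of $x(t)$ is central.* ***(ii)*** *The label of every central certificate is within $7\varepsilon$ of $f(x(t))$.*

*Proof.* For (i), suppose that the true certificate $r$ is not central. Then the live scenarios whose first label is more than $3\varepsilon$ from $z(r)$ have weight at least $\Phi/2$. For each $i$, discard those that would be killed by appending $r_i$ to $h_i$. Site $i$ accepts $r_i$ but has no objection, so the total weight discarded is less than
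$$\sum_i\frac{|r_i|}{4B}\,\Phi\le\frac\Phi4 .$$
Thus weight more than $\Phi/4$ remains.

Let $(r^1,\dots,r^m)$ be a remaining scenario. Then $(r,r^1,\dots,r^m)$ is a scenario, because $d(z(r),z(r^1))>3\varepsilon$. It is live, because $h_i,r_i,r_i^1,\dots,r_i^m$ is feasible at every site $i$. These longer scenarios are distinct, and each has four times the weight of the one it came from. Their total weight exceeds $\Phi$, a contradiction.

For (ii), let $r'$ be central. Since $r$ is central too, some live scenario has its first label within $3\varepsilon$ of both $z(r)$ and $z(r')$. Finally, $z(r)$ is within $\varepsilon$ of $f(x(t))$. ∎

**Communication complexity.** An update with string $q$ multiplies $\Phi$ by at most $e^{-|q|/(4B)}$. By Lemma 2(ii), the strings appended during a block have total length at most
$$4B\ln\bigl(4^{(B+1)\lambda}\bigr)=O(\lambda B^2).$$
Since $|q|\ge\log k$, an update costs $O(k|q|)$ bits, including the one-bit requests. This proves our main result.

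**Theorem 1.** *For every statistic, every $W\le\infty$ and every $\varepsilon\ge0$, there is a deterministic algorithm that has error at most $7\varepsilon$ at all times and uses $O\bigl(k\lambda_\varepsilon(C_\varepsilon+k\log k)^2\bigr)$ bits within any window.*

### 2.2 Starting from a randomized protocol

If we fix the coins of a randomized protocol, some labels are wrong, and Lemma 2(i) fails. We now replace feasibility by probability. Scenarios that are too long can then exist, and we must keep their weight small.

Let $W$ be finite, and number the times of a block $1,\dots,W$. Let $\omega_i$ be the sequence of windows of site $i$ in the block. Suppose that $\omega=(\omega_1,\dots,\omega_k)$ has a known distribution $\mu$, and let $\nu$ be the product of its $k$ marginals. The *total correlation* is $K=D_{\mathrm{KL}}(\mu\,\|\,\nu)$, in bits. It is zero when the sites are independent, however each stream depends on its own past. We design the algorithm for $\nu$ and return to $\mu$ at the end. Set
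$$
J=k+K+\log W,\qquad \eta=2^{-10(K+1)-2},\qquad w=\frac{2^{k+2}W}{\eta},
$$
$$
H=2(2wW)^{\lambda+1},\qquad \delta=\frac{\eta}{(8H)^2}.
$$

Repeat the randomized one-shot protocol $O(\log(W/\delta))=O(\lambda J)$ times. Output an answer that is within $2\varepsilon$ of more than half of the answers, if there is one. The error then exceeds $3\varepsilon$ with probability at most $\delta/W$. By averaging, we can fix the coins so that $\nu(E)\le\delta$, where $E$ is the event that the error exceeds $3\varepsilon$ at some time of the block. We use the certificates of this deterministic protocol, with length bound $B=\Theta(\lambda J(R_\varepsilon+k))$.

In this subsection a *scenario* is a sequence
$$I=((t_1,r^1),\dots,(t_m,r^m)),\qquad 1\le m\le\lambda+1,\quad t_1\le\dots\le t_m,$$
in which consecutive labels are more than $7\varepsilon$ apart. We also write $I$ for the event that $r^j$ is the true certificate at time $t_j$ for all $j$. By Fact 1 this is a *box*, that is, a product of events of the individual sites. A scenario is *long* if $m=\lambda+1$. By the definition of $\lambda$, every long scenario is contained in $E$.

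There are at most $S=(2W4^B)^{\lambda+1}$ scenarios. Put $\beta=1/\log S\le1/2$ and $\alpha=1-\beta$. The parties maintain a box $P$ that contains $\omega$, and the *weight* of a scenario of length $m$ is
$$w^m\,\nu(I\mid P)^\alpha .$$
Each $\omega$ lies in at most $(2W)^{\lambda+1}$ scenarios. By Hölder's inequality, the scenarios contained in an event $A$ have total weight at most
$$
w^{\lambda+1}S^{\beta}\bigl((2W)^{\lambda+1}\nu(A\mid P)\bigr)^\alpha\ \le\ H\sqrt{\nu(A\mid P)}. \tag{1}
$$
At time $t$, a scenario is *live* if $t_1\ge t$ and its weight is positive. Let $\Phi$ be the total weight of the live scenarios. By (1), $\Phi\le H$. The scenarios $((t,r))$ partition the space, so $\Phi\ge1$.

A *test* at time $t$ is an event $Q$ of the form "$x_i(t)$ accepts $r_i$", for a site $i$ and a certificate $r$. If $\nu(Q\mid P)>0$, define for each live scenario
$$\rho_I=\frac{\nu(I\mid P\cap Q)}{\nu(I\mid P)} .$$
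The test is *useful* if $\nu(Q\mid P)>0$ and the live scenarios with $\rho_I\le1/2$ have weight at least $\Phi/(8k)$.

---

**Algorithm RMON.** Initially $P$ is the whole space. At each time, while there is a useful test, take the first one $Q$ in a fixed order.

- *Positive:* If $\omega\in Q$, replace $P$ by $P\cap Q$.
- *Negative:* Otherwise, replace $P$ by $P\setminus Q$.

---

The set $P$ remains a box, since each test concerns one site. A test of conditional probability 0 or 1 is not useful, so at most $k4^B$ tests are made at each time.

Only positive tests need communication. All parties can compute the list of tests that would be made at the current time if every further outcome were negative. Each site that has a positive test on this list sends the position of its first one. The root broadcasts the earliest position, and the process repeats with a new list. If the root sends nothing, everyone knows that all outcomes were negative. Thus each positive test costs $O(kB)$ bits.

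**Root's perspective.** A certificate is now *central* if the live scenarios with first label within $7\varepsilon$ of its label have weight more than $\Phi/2$. When no useful test remains, the root reports the label of a central certificate, if there is one. As in Lemma 3(ii), the error is at most $17\varepsilon$ whenever $\omega\notin E$ and the true certificate is central.

**Lemma 4.** *Suppose that no test is useful at time $t$, and that $\nu(E\mid P)\le\delta/\eta$. Under $\nu(\cdot\mid P)$, the probability that the true certificate at time $t$ is not central is at most $\eta/W$.*

*Proof.* Let $r$ be a non-central certificate with $p_r:=\nu((t,r)\mid P)>0$. The live scenarios whose first label is more than $7\varepsilon$ from $z(r)$ have weight at least $\Phi/2$. Discard the long ones, which by (1) weigh at most $1/8\le\Phi/8$. For each $i$, let $\rho_I^{(i)}$ be the ratio for the test "$x_i(t)$ accepts $r_i$", and discard the scenarios with $\rho^{(i)}_I\le1/2$. None of these $k$ tests is useful, so this removes weight at most $\Phi/8$. Weight at least $\Phi/4$ remains.

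For a remaining scenario $I$, the sites are independent under $\nu(\cdot\mid P)$, so
$$
\nu\bigl((t,r)\cap I\mid P\bigr)=p_r\,\nu(I\mid P)\prod_i\rho_I^{(i)}\ \ge\ 2^{-k}p_r\,\nu(I\mid P).
$$
Prefixing $(t,r)$ to $I$ therefore gives a live scenario, whose weight is at least $w(2^{-k}p_r)^\alpha\ge w2^{-k}p_r$ times that of $I$. Distinct pairs $(r,I)$ give distinct scenarios. Summing over all non-central $r$ gives
$$\Phi\ \ge\ w2^{-k}\,\frac\Phi4\sum_rp_r ,$$
and hence $\sum_rp_r\le2^{k+2}/w=\eta/W$. ∎

**Communication complexity.** Let $Y$ be the number of positive tests so far, and let $\gamma=\beta/(3000k)$.

**Lemma 5.** ***(i)*** *Under $\nu$, the process $(1+\gamma)^Y\Phi$ is a supermartingale.* ***(ii)*** *With $\nu$-probability at least $1-\eta$, the block has at most $y=\ln(H/\eta)/\ln(1+\gamma)=O(k\lambda^2BJ)$ positive tests.*

*Proof.* For (i), advancing the time can only decrease $\Phi$, so consider a useful test $Q$. Given the earlier outcomes, $\omega$ has law $\nu(\cdot\mid P)$. Let $p=\nu(Q\mid P)$, and let $\rho'_I$ be the analogue of $\rho_I$ for the negative outcome. Then $p\rho_I+(1-p)\rho'_I=1$.

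Define $\psi(\rho)=1+\alpha(\rho-1)-\rho^\alpha$, which is nonnegative by concavity. In expectation, the contribution of $I$ to $(1+\gamma)^Y\Phi$ is multiplied by
$$
p(1+\gamma)\rho_I^\alpha+(1-p)(\rho'_I)^\alpha\ \le\ 1-p\bigl(\psi(\rho_I)-\gamma\rho_I^\alpha\bigr).
$$
It suffices to show that the weighted average of $\psi(\rho_I)-\gamma\rho_I^\alpha$ is nonnegative.

We have $\psi(1)=\psi'(1)=0$, and $\psi''(\rho)=\alpha\beta\rho^{\alpha-2}\ge\beta/2$ on $(0,1]$. Thus $\psi(\rho)\ge\beta/16$ for $\rho\le1/2$. For $\rho\ge21>e^3$,
$$
\psi(\rho)/\rho^{\alpha}\ \ge\ \alpha\rho^\beta-1\ \ge\ (1-\beta)(1+3\beta)-1\ \ge\ \beta/2\ \ge\ \gamma .
$$
For $\rho\le21$ we have $\gamma\rho^\alpha\le21\gamma$. Hence for every $\rho\ge0$,
$$\psi(\rho)-\gamma\rho^\alpha\ \ge\ \tfrac{\beta}{16}\mathbf 1[\rho\le\tfrac12]-21\gamma .$$
As the test is useful, the weighted average is at least $\beta/(128k)-21\gamma>0$.

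For (ii), the process has boundedly many steps and $1\le\Phi\le H$. So $\mathbb E(1+\gamma)^Y\le H$ at the end of the block, and Markov's inequality applies. The estimate of $y$ follows from $1/\gamma=O(k\lambda B)$ and $\ln(H/\eta)=O(\lambda J)$. ∎

We stop all communication once $Y$ exceeds $y$. The cost is then $O(kBy)=O(k^2\lambda^2B^2J)$ on every input. Let $F$ be the event that the error exceeds $17\varepsilon$ at some time. It requires one of the following in the unstopped run.

- The event $E$ occurs.
- The martingale $\nu(E\mid P)$ exceeds $\delta/\eta$ at some point.
- At some time the hypothesis of Lemma 4 holds but the true certificate is not central.
- $Y$ exceeds $y$.

Each has $\nu$-probability at most $\eta$, by the choice of coins, Doob's inequality, Lemma 4 and Lemma 5, respectively. So $\nu(F)\le4\eta=2^{-10(K+1)}$. The data-processing inequality gives $K\ge\mu(F)\log(1/\nu(F))-1$, and hence $\mu(F)\le1/10$.

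**Theorem 2.** *Let $W$ be finite. For every statistic and every input distribution with total correlation $K$ on a block, there is an algorithm that uses*
$$O\bigl(k^2\lambda_\varepsilon^4\,(R_\varepsilon+k)^2\,(k+K+\log W)^3\bigr)$$
*bits in the block and, with probability at least $9/10$, has error at most $17\varepsilon$ throughout the block.*

## 3. Lower bounds

**Both parameters are necessary.** Clearly $M_\varepsilon\ge C_\varepsilon$. The flip number needs an argument, because expiries are known in advance and the root can change its answer without receiving a message.

**Theorem 3.** *For every statistic, $M_\varepsilon\ge\lfloor(\lambda_{4\varepsilon}-1)/6\rfloor$.*

*Proof.* Let $m=\lambda_{4\varepsilon}\le W$. We may assume $W\ge3$. By Lemma 1(i) there is a chain of joint states $(o^j,a^j)$, $1\le j\le m$, whose consecutive values are more than $4\varepsilon$ apart. Split step $j$ at the joint state $(o^{j+1},a^j)$ into an expiry half and an arrival half. One of the halves moves the value by more than $2\varepsilon$. Call the step *good* if the arrival half does.

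If $W=\infty$, all steps are good. Otherwise, reversing the chain and exchanging old with new items gives another chain, in which the two halves of every step exchange roles. So we may assume that at least $(m-1)/2$ steps are good. The steps can be split into three runs of at most $\lfloor(W-1)/2\rfloor$ consecutive steps each, and one run has at least $(m-1)/6$ good steps.

Realize this run by Lemma 1(ii), giving each step two time units. The expiry happens in the first unit, and an adversary puts the arrival in either the first or the second. The choice has no effect on the streams before the first unit. In a good step, no answer at the first unit is correct for both choices. So at least one choice causes a message, and the adversary takes it. ∎

**The product $\lambda C^2$ is necessary.** We use the simulation theorem of Raz and McKenzie [16], in the form given by Göös, Pitassi and Watson [10]. For each $N$ there is a two-party Boolean function $\mathrm{Ind}$ such that, for every $g:\{0,1\}^N\to\{0,1\}$, the deterministic communication complexity of
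$$g(\mathrm{Ind}(u_1,v_1),\dots,\mathrm{Ind}(u_N,v_N))$$
is $\Theta(\log N)$ times the decision-tree depth of $g$. The next lemma restates the pointer construction of [10].

**Lemma 6.** *For every $m\ge2$ there are two-party Boolean functions $G_1(u,v),\dots,G_m(u,v)$ such that* ***(i)*** *at most one of them is 1 on any input,* ***(ii)*** *each has a deterministic protocol of $O(m\log^2m)$ bits, and* ***(iii)*** *their OR needs $\Omega(m^2\log m)$ bits deterministically.*

*Proof.* Consider an $m\times m$ array. Each cell holds a bit and a pointer, which is null or names a cell. Let $g_t=1$ if column $t$ contains only 1s, exactly one of its cells has a non-null pointer, and following $m-1$ pointers from that cell visits a 0 in every other column. At most one $g_t$ is 1, and each can be evaluated by reading $2m-1$ cells.

The OR requires reading all $m^2$ cells. An adversary answers $(1,\text{null})$ unless the cell is the last unread one in its column. In that case it answers 0, with a pointer to the previously revealed 0, or null if there is none. The very last cell can then make the OR false by holding a 0, or true by holding a 1 that points to the latest 0.

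Encode each cell by $O(\log m)$ bits and apply the simulation theorem. ∎

**Theorem 4.** *For all $L\ge1$, $m\ge2$ and $W\ge Lm$, there is a Boolean statistic on two sites with $\lambda_0=O(L)$, $C_0=O(m\log^2m)$ and $M_0=\Omega(Lm^2\log m)$.*

*Proof.* Let $n=L(m+1)$. Site 1 uses *data items* $(j,u)$ and *clock items* $(j,t)$, and site 2 uses data items $(j,v)$. Here $1\le j\le L$, $1\le t\le m$, and $u,v$ are inputs as in Lemma 6. Items of the wrong type are ignored.

Consider the data items of largest index $j$ in a site's window. If there is exactly one distinct such item, its second component is the site's *datum*. The *clock* is the lexicographically largest clock item at site 1. Let $f=G_t(u,v)$ if the data are $u,v$ and the clock is $(j,t)$. Let $f=0$ if any of these is undefined. Then $C_0=O(m\log^2m)$.

To bound $\lambda_0$, use Lemma 1(i). A maximum over old items is nonincreasing, and a maximum over new items is nondecreasing. So a maximum over the window first falls and then rises. Hence the largest data index at a site changes $O(L)$ times. While this index stays fixed, the set of old items with that index only shrinks and the set of new ones only grows. Each set passes at most twice between being empty, a singleton and larger, so the datum changes $O(1)$ times. The clock also first falls and then rises.

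Therefore $W$ time units split into $O(L)$ intervals, in each of which the data and the index of the clock are fixed and $t$ is monotone. By Lemma 6(i), $f$ changes at most twice in each interval.

For the lower bound, use $L$ rounds of $m$ time units. At the start of round $j$ the sites receive $(j,u)$ and $(j,v)$. In its $t$-th unit, site 1 receives the clock item $(j,t)$. The root's answers in the round are $G_1(u,v),\dots,G_m(u,v)$.

Fix the earlier rounds, and suppose that round $j$ costs at most $b$ bits for every $(u,v)$. Two players can simulate it with $O(b+m)$ bits and learn the OR. By Lemma 6(iii), some $(u,v)$ makes the round cost $\Omega(m^2\log m)$ bits. Fix this pair and continue with the next round. ∎

**Correlation cannot be ignored.** Say that two binary strings *conflict* if neither is a prefix of the other.

**Theorem 5.** *For every even $p$, there is a Boolean statistic on two sites with $W=n=p$, $\lambda_0\le5$ and $R_0=O(\log p)$, and an input distribution with $K=O(p)$, such that the following holds. Every algorithm, randomized or not, that is correct throughout the first block with probability $9/10$ sends $\Omega(p)$ messages in the worst case.*

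*Proof.* The items are binary strings of length at most $p$. Let $f=1$ if the union of the windows contains two conflicting strings. In the one-shot protocol, each site reports either a conflict in its own window or the length of its longest string. The sites then test their longest strings for equality up to the shorter length, using $O(1)$ public hash bits.

Within $W$ time units, the old items contain a conflict during an initial interval, and the new items during a final interval. In between, all old items are prefixes of one fixed string, and all new items are prefixes of another. If these two strings do not conflict, $f=0$ there. If they first differ at position $j$, then $f=1$ exactly when both an old and a new item of length at least $j$ are present. These times form an interval. Thus $\lambda_0\le5$.

Choose $u\in\{0,1\}^p$ and $T\in\{1,\dots,p\}$ uniformly and independently. At each time $t<T$, both sites receive $u_1\cdots u_t$. At time $T$, site 1 receives $u_1\cdots u_T$ and site 2 receives the same string with its last bit flipped. Nothing arrives afterwards. Clearly $K\le p+\log p$.

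Fix the coins of the algorithm so that it fails with probability at most $1/10$. For $t\le p/2$, condition on $T>p/2$, and let $q_t$ and $e_t$ be the probabilities of a message and of an error at time $t$. Let $e'_t$ be the probability of an error at time $t$ given $T=t$. Then $e_t\le1/5$, and the average of $e'_t$ over $t\le p/2$ is at most $1/5$.

For a fraction at least $1-2q_t$ of the prefixes $u_1\cdots u_{t-1}$, the run with $T>p/2$ is silent at time $t$ for both values of $u_t$. For such a prefix, the run with $T=t$ is also silent, since each site sees one of these two continuations. The root gives the same answer in both runs and is wrong in one of them. Hence $e_t+e'_t\ge1-2q_t$. Summing over $t\le p/2$ gives $\sum_tq_t\ge3p/20$. ∎

The gap does not depend on items being long. For $W=\infty$, use the $2p$ items (position, bit), and read a window as a string up to its first missing position. Let $f=1$ if some window has both bits at one position, or if the two strings conflict. This statistic is monotone and has $R_0=O(\log p)$. The same lower bound applies when the strings arrive one bit at a time.

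## 4. Extensions

Below $B=O(C_\varepsilon+k\log k)$, as in Section 2.1.

**Monotone statistics.** Let $W=\infty$, and let $f$ be nondecreasing under arrivals, with values in $[1,V]$. Under the metric $|\ln z-\ln z'|$ we have $\lambda_\varepsilon\le1+\varepsilon^{-1}\ln V$. So for $0<\varepsilon<1$, any deterministic one-shot protocol with relative error $\varepsilon$ yields monitoring with relative error $O(\varepsilon)$, using $O(kB^2(1+\varepsilon^{-1}\log V))$ bits in total. Any monotone yes/no condition can be monitored exactly with $O(kB^2)$ bits.

**Functions of a few counters.** Suppose that $f$ depends only on the total counts of $c$ classes of items, as in geometric monitoring [17]. Sending all local counts shows that $C_0=O(kc\log(n+1))$. Thus every such function, even a discontinuous one, can be monitored with error $7\varepsilon$ using $O(k^3c^2\lambda_\varepsilon\log^2(kn))$ bits per window. By Theorem 3, the linear dependence on the flip number is necessary, up to a constant factor in the error.

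**Verifiable answers.** Algorithm MON uses only two properties of certificates. Every input accepts some certificate, and every accepted certificate has a label within $\varepsilon$ of the true value. So Theorem 1 also holds for nondeterministic protocols, in which each site checks its own part of a proof of total length $C$. In the case $\lambda=W$, run MON afresh at each time with $\preceq$ replaced by equality, so that all live scenarios have length one.

**Memory usage of each remote site.** Suppose that each site maintains a deterministic summary of its window, and that the one-shot protocol is correct on every tuple of such summaries. Say that a window accepts $q$ if some summary that can represent it accepts $q$. Let each site object only with strings accepted by its actual summary. The proofs of Section 2.1 are unchanged, with the true certificate taken from the actual summaries. Between time units, a site then stores only its summary, the time and the logs, and the logs take $O(\lambda_\varepsilon B^2)$ bits. Searching for an objection may need much more working space.

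**Out-of-order streams.** As in [5], suppose that an item may arrive up to $\tau<W$ time units after its time-stamp. The window consists of the items that have arrived and whose time-stamps lie in the last $W$ units. Use blocks of $W-\tau$ time units. No item both arrives and expires within such a block, so Lemma 1(i) holds for it. Lemma 2(i) does not concern the actual streams and is unaffected. Theorem 1 therefore holds with the in-order flip number and an extra factor of $O\bigl(\frac{W}{W-\tau}\bigr)$.
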